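\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{leftmargin=*}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem*{organization}{Organization}
\newtheorem*{conventions}{Conventions and notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\moduleCategory}{\mathsf{mod}}
\renewcommand{\mod}{\moduleCategory}
\DeclareMathOperator{\ind}{ind}
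\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\newcommand{\op}{\mathrm{op}}

\title[Magnitude and lengths in almost split sequences]
{Magnitude of module categories and lengths in almost split sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Enomoto proved a conjecture of B{\o}rve, Horiatakis, and Kalck: for a
representation-finite algebra over an algebraically closed field, the
number of simple modules is a lower bound for the magnitude of the module
category, and the bound is attained exactly by the special biserial
algebras. We give a short proof by comparing composition lengths. Counting
irreducible monomorphisms at their sources and irreducible epimorphisms at
their targets writes the difference of the two numbers as a sum over the
almost split sequences. Every term is at least \(-1\), and we match the
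negative terms with positive terms in the same \(\tau\)-orbit. Beyond
basic Auslander--Reiten theory, we use only the classical description of
representation-finite special biserial algebras by their almost split
sequences.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}
Leinster's magnitude \cite{Lei} attaches a number to a finite enriched
category. It was applied to finite-dimensional algebras by Chuang, King,
and Leinster \cite{CKL}, and to their module categories by B{\o}rve,
Horiatakis, and Kalck \cite{BHK}. Let \(A\) be a representation-finite
algebra over an algebraically closed field \(k\). The matrix
\[
 H_A=\bigl(\dim_k\Hom_A(X,Y)\bigr)_{X,Y\in\ind A}
\]
is invertible, and adding up the entries of \(H_A^{-1}\) gives the
\emph{magnitude} \(\chi(\mod A)\). If \(A\) has \(|A|\) simple modules and
its Auslander--Reiten quiver \(\Gamma_A\) has \(a(A)\) arrows, then
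\cite[Lemma~1.9]{BHK} gives
\begin{equation}\label{eq:surplus}
 \sigma(A):=\chi(\mod A)-|A|=2\bigl(|\ind A|-|A|\bigr)-a(A).
\end{equation}
Following \cite{Eno}, we call \(\sigma(A)\) the \emph{magnitude surplus}.

The theorem below was conjectured in \cite[Conjecture~A]{BHK}. That paper
proves \(\sigma(A)=0\) for special biserial algebras, and settles the
hereditary, radical square zero, and self-injective cases. The general case
is due to Enomoto \cite[Theorem~A]{Eno}.

\begin{theoremA}[= Theorem~\ref{thm:main}]
Every representation-finite algebra \(A\) over an algebraically closed
field satisfies \(\chi(\mod A)\geq|A|\). Equality holds if and only if
\(A\) is special biserial.
\end{theoremA}

Enomoto first shows that the surplus of a representation-directed algebra
does not increase when a simple module is deleted. This step uses ideal
quotients, \(\tau\)-categories, and representations of posets. He then
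reaches arbitrary algebras through standard forms, graded modules, and two
limit arguments. The purpose of this paper is to give an elementary proof
that needs none of these tools. It takes place in \(\Gamma_A\) and consists
of linear inequalities between lengths of modules.

\medskip\noindent\textbf{Strategy of the proof.}
We call an almost split sequence a \emph{mesh}. By \eqref{eq:surplus}, the
inequality says that \(\Gamma_A\) has on average at most two arrows per
mesh. A mesh \(0\to X\to\bigoplus_iY_i\to Z\to0\), with the \(Y_i\)
indecomposable, has \emph{type} \((m,e)\) if exactly \(m\) of the maps
\(X\to Y_i\) are monomorphisms and exactly \(e\) of the maps \(Y_i\to Z\)
are epimorphisms. No irreducible monomorphism starts at an injective
module, and no irreducible epimorphism ends at a projective module. Hence
the types count each arrow exactly once, and
\[
 \sigma(A)=\sum_{\text{meshes}}(2-m-e).
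\]
Meshes with at most two middle terms contribute zero, and the only negative
contributions turn out to come from the types \((3,0)\) and \((0,3)\).
Write \(n_{me}\) for the number of meshes of type \((m,e)\).

\begin{theoremB}[= Theorems~\ref{thm:lower-bound} and~\ref{thm:equality}]
For \(A\) as in Theorem~A, one has
\[
 \sigma(A)=(n_{00}+n_{10}-n_{30})+(n_{00}+n_{01}-n_{03}),
\]
and both summands are nonnegative. They both vanish if and only if every
mesh has at most two middle terms that are not projective-injective.
\end{theoremB}

For the nonnegativity, we start at a mesh of type \((3,0)\) and apply the
inverse Auslander--Reiten translation until we first reach a mesh with
\(m\leq1\). This mesh has \(e=0\), and it determines the mesh we started
from. For the equality case, we choose three middle terms of a mesh, none
projective-injective, that are as long as possible. Their mesh makes a
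positive contribution that the matching does not use up. Theorem~A then
follows from a theorem of Auslander and Reiten and of Skowro\'nski and
Waschb\"usch (Theorem~\ref{thm:biserial}), on which \cite{Eno} also relies.

B{\o}rve, Horiatakis, and Kalck suggested approaching their conjecture by
comparing the numbers of meshes with one, three, and four middle terms
\cite[Introduction]{BHK}. We sort the meshes by type instead. Propagating
length inequalities through \(\Gamma_A\) is an old technique. We take it
from the proofs by Liu \cite{Liu} and Krause \cite{Kra} of the theorem of
Bautista and Brenner \cite{BB} that a mesh has at most four middle terms.

\begin{organization}
Section~\ref{sec:preliminaries} expresses the surplus in terms of types.
Section~\ref{sec:lengths} derives the length inequalities.
Section~\ref{sec:bound} proves the lower bound, and
Section~\ref{sec:equality} determines when it is attained.
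\end{organization}

\begin{conventions}
Throughout, \(A\) is a finite-dimensional representation-finite algebra
over an algebraically closed field \(k\). We consider finite-dimensional
right modules and almost split sequences up to isomorphism. The set of
indecomposable modules is \(\ind A\), and \(\ell(M)\) is the composition
length of \(M\). The words \emph{longer} and \emph{shorter} refer to strict
inequalities of lengths. Arrows of \(\Gamma_A\) are counted with
multiplicity. The translations \(\tau\) and \(\tau^-\) are additive, and
vanish on projective and on injective modules, respectively. The
\emph{dual} of a statement is obtained by applying it to \(A^\op\) and
using \(\Hom_k(-,k)\).
\end{conventions}

\section{Preliminaries on almost split sequences and magnitude}\label{sec:preliminaries}
We collect the facts from Auslander--Reiten theory that we need, and use
them to distribute the surplus over the meshes.

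\subsection{Almost split maps and lengths}
For an indecomposable \(X\), let \(\theta X\to X\) be the minimal right
almost split map and \(X\to\theta^-X\) the minimal left almost split map.

\begin{proposition}[{\cite[Sections~V.1, V.5, and~VII.1]{ARS}}]\label{prop:ar}
Let \(X\) and \(Y\) be indecomposable.
\begin{enumerate}
\item If \(X\) is injective, then \(\theta^-X=X/\soc X\). Otherwise there is
an almost split sequence \(0\to X\to\theta^-X\to\tau^-X\to0\), and
\(\tau\tau^-X\cong X\) and \(\theta\tau^-X\cong\theta^-X\). The dual
statements hold; in particular \(\theta X=\rad X\) if \(X\) is projective.
\item The number of arrows \(X\to Y\) is the multiplicity of \(Y\) as a
summand of \(\theta^-X\), and also that of \(X\) as a summand of
\(\theta Y\).
\item An irreducible map is a proper monomorphism or a proper epimorphism.
Thus \(\ell(X)\ne\ell(Y)\) if there is an arrow \(X\to Y\).
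\end{enumerate}
\end{proposition}

The following consequences are standard.

\begin{lemma}\label{lem:basic}
Let \(X\) be indecomposable.
\begin{enumerate}
\item One has \(\ell(X)+\ell(\tau^-X)\geq\ell(\theta^-X)\). In particular,
\(X\) is not injective if \(\theta^-X\) is longer than \(X\).
\item Let \(X\to Y\) be an arrow. If \(Y\) is projective, then
\(\ell(X)<\ell(Y)\). If \(X\) is injective, then \(\ell(X)>\ell(Y)\).
\item There is a projective module \(P\) with
\(\theta^-X\cong\tau^-\theta X\oplus P\).
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) are immediate from Proposition~\ref{prop:ar}(1),(2).
For (3), every nonprojective indecomposable is \(\tau^-Y\) for a unique
noninjective indecomposable \(Y\). The multiplicity of \(\tau^-Y\) in
\(\theta^-X\) equals that of \(X\) in \(\theta\tau^-Y\cong\theta^-Y\), which
equals that of \(Y\) in \(\theta X\).
\end{proof}

\subsection{The surplus as a sum over meshes}
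From now on we describe types by lengths.

\begin{definition}\label{def:type}
A \emph{mesh} is an almost split sequence
\[
 \eta:\quad 0\longrightarrow X\longrightarrow Y_1\oplus\dots\oplus Y_r
 \longrightarrow Z\longrightarrow0,
\]
where the \(Y_i\) are indecomposable. It \emph{starts} at \(X\) and
\emph{ends} at \(Z\). The \(Y_i\) are its \emph{middle terms}, and terms
with different indices count as different. The \emph{type} of \(\eta\) is
the pair \((m(\eta),e(\eta))\), where
\[
 m(\eta)=\#\{i:\ell(Y_i)>\ell(X)\},\qquad
 e(\eta)=\#\{i:\ell(Y_i)>\ell(Z)\}.
\]
\end{definition}
Duality exchanges \(m\) and \(e\). By Proposition~\ref{prop:ar}(3), the
condition \(e(\eta)=0\) means that all middle terms are shorter than \(Z\).

\begin{lemma}\label{lem:types}
Let \(\eta\) be a mesh.
\begin{enumerate}
\item If \(m(\eta)\geq1\) and \(e(\eta)\geq1\), then \(\eta\) has type
\((1,1)\), and a single middle term is longer than both end terms.
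\item If \(\eta\) has at most two middle terms, then \(m(\eta)+e(\eta)=2\).
\end{enumerate}
\end{lemma}
\begin{proof}
We use \(\sum_i\ell(Y_i)=\ell(X)+\ell(Z)\). If \(\ell(Y_i)>\ell(X)\) and
\(\ell(Y_j)>\ell(Z)\), this equation forces \(i=j\), which proves (1). If
\(r=1\), the type is \((1,1)\). If \(r=2\), then
\(\ell(Y_1)-\ell(X)=\ell(Z)-\ell(Y_2)\ne0\). So exactly one of
\(\ell(Y_1)>\ell(X)\) and \(\ell(Y_2)>\ell(Z)\) holds, and the same is true
with \(Y_1\) and \(Y_2\) exchanged. This proves (2).
\end{proof}

\begin{proposition}\label{prop:count}
One has \(\sigma(A)=\sum_\eta\bigl(2-m(\eta)-e(\eta)\bigr)\), where
\(\eta\) runs over the meshes.
\end{proposition}
\begin{proof}
We first recall the proof of \eqref{eq:surplus}; cf.\
\cite[Lemma~1.9]{BHK}. For \(X,Y\in\ind A\), the sequence
\[
 0\longrightarrow\Hom_A(X,\tau Y)\longrightarrow\Hom_A(X,\theta Y)
 \longrightarrow\Hom_A(X,Y)
\]
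is exact, and the cokernel of its last map is \(k\) if \(X=Y\) and zero
otherwise. Hence the \(Y\)-column of \(H_A^{-1}\) is
\([Y]-[\theta Y]+[\tau Y]\), where \([M]\) is the vector of multiplicities
of the indecomposable summands of \(M\). Summing all entries gives
\(\chi(\mod A)=|\ind A|-a(A)+(|\ind A|-|A|)\), which is
\eqref{eq:surplus}.

There are \(|\ind A|-|A|\) meshes, so it remains to prove
\(a(A)=\sum_\eta(m(\eta)+e(\eta))\). By Lemma~\ref{lem:basic}(2), an arrow
that increases length has a noninjective source \(X\). For a given such
\(X\), the number of these arrows is \(m(\eta)\), where \(\eta\) starts at
\(X\). Thus \(\sum_\eta m(\eta)\) arrows increase length. Dually,
\(\sum_\eta e(\eta)\) arrows decrease length, and no arrow preserves it.
\end{proof}

\begin{example}\label{ex:e6}
Let \(A\) be the path algebra of type \(E_6\), oriented so that the
projective module \(X\) at the branch vertex is the only simple projective.
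The meshes with three middle terms start at \((\tau^-)^jX\) for
\(0\leq j\leq4\). Knitting gives the following lengths.
\[
\begin{array}{c|ccccc}
 j&0&1&2&3&4\\\hline
 \text{first term}&1&5&10&11&9\\
 \text{middle terms}&2,2,2&3,6,6&7,7,7&4,8,8&5,5,5\\
 \text{last term}&5&10&11&9&6\\\hline
 \text{type}&(3,0)&(2,0)&(0,0)&(0,0)&(0,0)
\end{array}
\]
Hence \(\sigma(A)=-1+0+2+2+2=5\) and \(\chi(\mod A)=11\), in agreement with
\cite[Theorem~4.3]{BHK}.
\end{example}

\section{Lengths of middle terms along a \texorpdfstring{\(\tau\)}{tau}-orbit}\label{sec:lengths}
By Lemma~\ref{lem:types}(2), only meshes with at least three middle terms
contribute to the surplus. In this section we compare the middle terms of
such a mesh with their translates.

\subsection{Four middle terms}
The next lemma also follows from the theorem of Bautista and Brenner
\cite{BB}, but its direct proof is short.

\begin{lemma}\label{lem:four}
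A mesh starting at \(X\) cannot have four different middle terms
\(Y_1,\dots,Y_4\) such that \(Y_1\oplus Y_2\) and \(Y_3\oplus Y_4\) are both
longer than \(X\).
\end{lemma}
\begin{proof}
Take a counterexample with \(\ell(X)\) maximal, and put \(Z=\tau^-X\). Then
\[
 \ell(Z)\geq\ell(Y_1\oplus Y_2)+\ell(Y_3\oplus Y_4)-\ell(X)
 >\ell(Y_1\oplus Y_2)>\ell(X).
\]
Lemma~\ref{lem:basic}(1) gives
\(\ell(\tau^-Y_i)\geq\ell(Z)-\ell(Y_i)>0\) for \(i=1,2\), and therefore
\[
 \ell(\tau^-Y_1\oplus\tau^-Y_2)\geq2\ell(Z)-\ell(Y_1\oplus Y_2)>\ell(Z).
\]
The same holds for \(Y_3,Y_4\). By Lemma~\ref{lem:basic}(3),
\(\bigoplus_{i=1}^4\tau^-Y_i\) is a summand of \(\theta^-Z\). So \(Z\) is
not injective, and the mesh starting at \(Z\) is another counterexample.
This contradicts the choice of \(X\).
\end{proof}

\subsection{Three middle terms}
We fix notation for following three middle terms under translation.

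\begin{setting}\label{set:tripod}
A \emph{tripod} \(T=(X;U,V,W)\) consists of a noninjective indecomposable
\(X\) and three different middle terms \(U,V,W\) of the mesh starting at
\(X\), called the \emph{legs}. The mesh may have further middle terms. Put
\[
 X_0=X,\qquad X_{j+1}=\tau^-X_j\quad(j\geq0),\qquad
 X_{j-1}=\tau X_j\quad(j\leq0).
\]
Both recursions then hold for every \(j\in\mathbb Z\) with \(X_j\ne0\).
Define \(U_j,V_j,W_j\) in the same way, and write \(x_j,u_j,v_j,w_j\) for
the lengths of these modules, which may be zero. Put
\[
 T_j=(X_j;U_j,V_j,W_j),\qquad \mu_j=\min\{u_j,v_j,w_j\}.
\]
If \(T_j\) is a tripod, \(\eta_j\) denotes its mesh, which starts at
\(X_j\) and ends at \(X_{j+1}\). We say that the leg \(V\) is
\emph{extended at \(j\)} if
\[
 v_{j-1}>0\qquad\text{and}\qquad v_{j-1}+v_j>x_j,
\]
and similarly for \(U\) and \(W\).
\end{setting}
When \(T_j\) is a tripod, \(V\) is extended at \(j\) exactly when a mesh
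ends at \(V_j\) and has a middle term besides \(X_j\). A sufficient
condition that we use often is that \(v_{j-1}>0\) and \(v_j>x_j\).

\begin{lemma}\label{lem:rules}
Suppose that \(T_j\) is a tripod. The following hold for every ordering of
the legs.
\begin{enumerate}[label={\upshape(R\arabic*)}]
\item If \(u_j>x_j\), then \(v_j<w_{j+1}\). Dually, if \(u_j>x_{j+1}\), then
\(v_j<w_{j-1}\).
\item If \(u_j<v_{j+1}\), then \(u_{j+1}+v_{j+1}>x_{j+1}\). If in addition
\(\mu_{j+1}>0\), then \(T_{j+1}\) is a tripod and \(w_{j+1}<x_{j+2}\).
\item If \(V\) is extended at \(j\), then \(v_{j-1}+v_{j+1}\geq u_j+w_j\).
In this case \(v_{j-1}<w_j\) implies \(u_j<v_{j+1}\).
\item If \(V\) is extended at \(j\) and \(v_{j-1}<x_j\), then \(V\) is
extended at \(j+1\).
\end{enumerate}
\end{lemma}
\begin{proof}
Exactness of \(\eta_j\) gives
\begin{equation}\label{eq:mesh}
 x_j+x_{j+1}\geq u_j+v_j+w_j.
\end{equation}
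Each leg of \(T_j\) has an arrow to \(X_{j+1}\), so
Lemma~\ref{lem:basic}(1) gives \(u_j+u_{j+1}\geq x_{j+1}\), and likewise for
the other legs.

(R1) We have \(w_{j+1}\geq x_{j+1}-w_j\geq v_j+(u_j-x_j)>v_j\).

(R2) We have \(u_{j+1}+v_{j+1}>u_{j+1}+u_j\geq x_{j+1}\). By
Lemma~\ref{lem:basic}(3), \(U_{j+1}\oplus V_{j+1}\oplus W_{j+1}\) is a
summand of \(\theta^-X_{j+1}\), so \(X_{j+1}\) is not injective. If
\(\mu_{j+1}>0\), then \(T_{j+1}\) is therefore a tripod, and
\eqref{eq:mesh} for \(j+1\) gives \(w_{j+1}<x_{j+2}\).

(R3) and (R4) The module \(\theta V_j\) has length \(v_{j-1}+v_j>x_j\), so
it has a summand \(X_j\oplus N\) with \(N\) indecomposable. Then
\(X_{j+1}\oplus\tau^-N\) is a summand of \(\theta^-V_j\) by
Lemma~\ref{lem:basic}(3), and \(V_j\) is a summand of \(\theta^-N\). With
Lemma~\ref{lem:basic}(1), we obtain
\[
 v_{j-1}+v_j\geq x_j+\ell(N),\qquad
 v_j+v_{j+1}\geq x_{j+1}+\ell(\tau^-N),\qquad
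 \ell(N)+\ell(\tau^-N)\geq v_j.
\]
Adding these gives \(v_{j-1}+v_j+v_{j+1}\geq x_j+x_{j+1}\). This implies
(R4), and together with \eqref{eq:mesh} it implies (R3).
\end{proof}

A first consequence is that a tripod whose mesh has \(m\geq2\) can always
be translated.

\begin{lemma}\label{lem:step}
Suppose that \(T_j\) is a tripod and \(m(\eta_j)\geq2\). Then
\(e(\eta_j)=0\), \(\mu_{j+1}>\mu_j\), and \(T_{j+1}\) is a tripod. Moreover,
\(\eta_j\) and \(\eta_{j+1}\) have exactly three middle terms each.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:types}(1) gives \(e(\eta_j)=0\). If \(\eta_j\) had at least
four middle terms, we could form two disjoint pairs, each containing a term
longer than \(X_j\), contrary to Lemma~\ref{lem:four}. So it has exactly
three, and we may assume \(u_j,v_j>x_j\). By (R1),
\[
 v_j<w_{j+1},\qquad w_j<v_{j+1},\qquad w_j<u_{j+1}.
\]
Hence \(\mu_{j+1}>\mu_j\). By (R2), \(T_{j+1}\) is a tripod and
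\(v_{j+1}+w_{j+1}>x_{j+1}\). A fourth middle term of \(\eta_{j+1}\) would be
projective by Lemma~\ref{lem:basic}(3), and hence longer than \(X_{j+1}\).
Pairing it with \(U_{j+1}\) would contradict Lemma~\ref{lem:four}.
\end{proof}

\section{A lower bound for magnitude via a matching of meshes}\label{sec:bound}
By Lemma~\ref{lem:types}(1), Lemma~\ref{lem:step}, and its dual, every mesh
has type \((1,1)\), \((m,0)\), or \((0,e)\), with \(m,e\leq3\). Thus the
negative terms in Proposition~\ref{prop:count} come from the types
\((3,0)\) and \((0,3)\). We now assign a positive term to each of them.

\begin{construction}\label{con:matching}
Let \(\eta\) be a mesh of type \((3,0)\), and let \(T\) be a tripod with
\(\eta_0=\eta\). As long as \(m(\eta_j)\geq2\), Lemma~\ref{lem:step} shows
that \(T_{j+1}\) is a tripod with \(\mu_{j+1}>\mu_j\). Indecomposable
modules have bounded length, so there is a least \(t\geq1\) with
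\(m(\eta_t)\leq1\). Put
\[
 \Phi(\eta)=\eta_t.
\]
By Lemma~\ref{lem:step}, each of \(\eta_0,\dots,\eta_t\) has exactly three
middle terms. The dual construction, which uses \(\tau\) in place of
\(\tau^-\), defines a map \(\Psi\) on the meshes of type \((0,3)\).
\end{construction}
In Example~\ref{ex:e6}, \(\Phi\) sends the mesh with \(j=0\) to the mesh
with \(j=2\).

\subsection{Injectivity of the matching}
The following lemma excludes a configuration of shape \(\widetilde E_6\),
in which all three legs stay extended.

\begin{lemma}\label{lem:growth}
If \(T\) is a tripod with \(m(\eta_0)\geq2\), then \(m(\eta_1)\leq2\).
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:step}, \(T_1\) is a tripod and \(\eta_1\) has exactly
three middle terms. Suppose that \(u_1,v_1,w_1>x_1\). We show by induction
on \(j\geq1\) that \(T_j\) is a tripod and that, for every ordering of the
legs,
\begin{equation}\label{eq:growth}
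 u_j<v_{j+1},\qquad u_j<x_{j+1},\qquad U\text{ is extended at }j+1.
\end{equation}
For \(j=1\), the first condition follows from (R1). Since
\(e(\eta_0)=e(\eta_1)=0\), we have \(0<u_0<x_1<u_1<x_2\). This gives the
second condition. It also shows that \(U\) is extended at \(1\), and hence
at \(2\) by (R4).

Assume the assertion for \(j\). The first condition gives
\(\mu_{j+1}>\mu_j\). So (R2) shows that \(T_{j+1}\) is a tripod and that
the second condition holds for \(j+1\). Since \(V\) is extended at \(j+1\)
and \(v_j<w_{j+1}\), (R3) gives \(u_{j+1}<v_{j+2}\). Since \(U\) is
extended at \(j+1\) and \(u_j<x_{j+1}\), (R4) shows that \(U\) is extended
at \(j+2\). This completes the induction.

Now \eqref{eq:growth} gives \(\mu_1<\mu_2<\cdots\), which is impossible
because \(A\) is representation-finite.
\end{proof}

\begin{proposition}\label{prop:injective}
The map \(\Phi\) is injective.
\end{proposition}
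\begin{proof}
Suppose that \(\Phi(\eta)=\Phi(\eta')\) is reached from \(\eta\) in \(t\)
steps and from \(\eta'\) in \(t'\leq t\) steps. Applying \(\tau^{t'}\) to
its first term shows that \(\eta'=\eta_{t-t'}\). If \(t'<t\), then
\(m(\eta_{t-t'-1})\geq2\) and \(m(\eta_{t-t'})=3\), contrary to
Lemma~\ref{lem:growth} for the tripod \(T_{t-t'-1}\). Hence
\(\eta'=\eta\).
\end{proof}

\subsection{The image of the matching}
We next examine the last step of Construction~\ref{con:matching}. The
second assertion of the following lemma is needed only in
Section~\ref{sec:equality}.

\begin{lemma}\label{lem:last-step}
In Construction~\ref{con:matching}, the legs can be ordered so that
\begin{equation}\label{eq:last-step}
 u_{t-1}<v_t,\qquad u_{t-1}<w_t,\qquad v_{t-1}<w_t.
\end{equation}
If \(x_t\leq x_{t+1}\), we can also arrange that \(U\) is extended at
\(t\).
\end{lemma}
\begin{proof}
\textbf{Case 1: \(t=1\).}
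Since \(u_0,v_0,w_0>x_0\), (R1) gives \eqref{eq:last-step} for every
ordering. If \(x_1\leq x_2\), then
\[
 (u_0+u_1)+(v_0+v_1)+(w_0+w_1)=x_0+2x_1+x_2>3x_1.
\]
So some leg is extended at \(1\), and we call it \(U\).

\textbf{Case 2: \(t\geq2\).}
Both \(\eta_{t-2}\) and \(\eta_{t-1}\) have \(m\geq2\). Any two pairs of
legs have a leg in common, so we can order the legs such that
\[
 u_{t-2}>x_{t-2},\qquad u_{t-1}>x_{t-1},\qquad v_{t-1}>x_{t-1}.
\]
By (R1), these inequalities give \(v_{t-2}<w_{t-1}\), \(v_{t-1}<w_t\), and
\(u_{t-1}<w_t\), respectively. The legs \(U\) and \(V\) are extended at
\(t-1\). Hence (R3) turns \(v_{t-2}<w_{t-1}\) into \(u_{t-1}<v_t\), which
proves \eqref{eq:last-step}. Finally, \(u_{t-2}<x_{t-1}\) because
\(e(\eta_{t-2})=0\), so \(U\) is extended at \(t\) by (R4).
\end{proof}

\begin{theorem}\label{thm:lower-bound}
Let \(n_{me}\) be the number of meshes of type \((m,e)\). Then
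\[
 \sigma(A)=(n_{00}+n_{10}-n_{30})+(n_{00}+n_{01}-n_{03}).
\]
The first summand is the number of meshes of type \((0,0)\) or \((1,0)\)
outside the image of \(\Phi\). The second is the number of meshes of type
\((0,0)\) or \((0,1)\) outside the image of \(\Psi\). In particular,
\(\sigma(A)\geq0\).
\end{theorem}
\begin{proof}
The formula is Proposition~\ref{prop:count} combined with the list of types
at the beginning of this section. Applying (R2) to the three inequalities
\eqref{eq:last-step} shows that \(w_t\), \(v_t\), and \(u_t\) are less than
\(x_{t+1}\). Thus \(e(\eta_t)=0\), and \(\Phi(\eta)=\eta_t\) has type
\((0,0)\) or \((1,0)\). Proposition~\ref{prop:injective} now gives the
description of the first summand. That of the second is dual.
\end{proof}

\section{Zero surplus and special biserial algebras}\label{sec:equality}
By Theorem~\ref{thm:lower-bound}, the surplus counts what the maps \(\Phi\)
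and \(\Psi\) leave over. We show that something is left over as soon as a
mesh has three middle terms that are not projective-injective.

\subsection{Meshes left over by the matching}
A mesh of type \((0,0)\) contributes \(2\) to the surplus. The matching
never uses both units.

\begin{lemma}\label{lem:disjoint}
The images of \(\Phi\) and \(\Psi\) are disjoint.
\end{lemma}
\begin{proof}
Suppose that a mesh lies in both images. By duality, we may assume that its
first term is not longer than its last term. Write it as \(\eta_t\) as in
Construction~\ref{con:matching}, so that \(x_t\leq x_{t+1}\), and order the
legs as in Lemma~\ref{lem:last-step}. Since \(U\) is extended at \(t\),
(R3) gives \(u_{t-1}+u_{t+1}\geq v_t+w_t\). By \eqref{eq:last-step},
\begin{equation}\label{eq:overshoot}
 u_{t+1}>v_t\qquad\text{and}\qquad u_{t+1}>w_t.
\end{equation}
Since \(\eta_t\) lies in the image of \(\Psi\), there is a mesh starting at
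\(X_{t+1}\) with \(e\geq2\) and exactly three middle terms, which \(\tau\)
sends to the middle terms of \(\eta_t\). Hence \(T_{t+1}\) is a tripod, and
\(v_{t+1}>x_{t+2}\) or \(w_{t+1}>x_{t+2}\). The dual part of (R1) then gives
\(u_{t+1}<w_t\) or \(u_{t+1}<v_t\), contrary to \eqref{eq:overshoot}.
\end{proof}

\begin{proposition}\label{prop:strict}
If some mesh has three middle terms none of which is projective-injective,
then \(\sigma(A)>0\).
\end{proposition}
\begin{proof}
Call a tripod \emph{proper} if none of its legs is projective-injective.
The \emph{size} of a tripod is the list of the lengths of its legs in
nondecreasing order, and we compare sizes lexicographically. Choose a
proper tripod \(T\) of maximal size; this condition is self-dual. Put
\(\mu=\mu_0\). If \(T_1\) is a tripod, then its legs are nonprojective, so
it is proper and its size is at most that of \(T\). We study \(\eta_0\) in
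three steps.

\textbf{Step 1: \(m(\eta_0)\leq1\) and \(e(\eta_0)\leq1\).}
Let \(Y\) be a middle term of \(\eta_0\) longer than \(X\), and order the
legs so that \(U\) and \(W\) are different from \(Y\). We claim that
\begin{equation}\label{eq:maximal}
 Y=V\qquad\text{and}\qquad v_1\leq\mu<\min\{u_1,w_1\}.
\end{equation}
Applying (R1) to the tripod \((X;Y,U,W)\) gives \(w_1>u_0\geq\mu\) and
\(u_1>w_0\geq\mu\). By (R2), \(T_1\) is a tripod whenever \(v_1>0\). So
maximality forces \(v_1\leq\mu\). If \(Y\) were different from \(V\), then
(R1) for \((X;Y,U,V)\) would give \(v_1>u_0\geq\mu\). This proves
\eqref{eq:maximal}.

The inequalities in \eqref{eq:maximal} single out \(V\) among the legs, so
there is at most one such \(Y\). Dually, at most one middle term is longer
than \(X_1\), and if there is one, it is a leg \(V\) with
\(v_{-1}\leq\mu\).

\textbf{Step 2: \(\eta_0\) does not have type \((1,1)\).}
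Suppose that it does. By Lemma~\ref{lem:types}(1) and Step~1, one leg \(V\)
satisfies \(v_0>x_0\), \(v_{-1}\leq\mu\), and \(v_1\leq\mu\). It is not
projective-injective, so by duality we may assume that it is not
projective. Then \(V\) is extended at \(0\), and (R3) gives
\[
 2\mu\geq v_{-1}+v_1\geq u_0+w_0\geq2\mu.
\]
Hence \(u_0=w_0=v_1=\mu\). The size of \(T\) thus begins with \(\mu,\mu\).
By Step~1, \(T_1\) is a tripod with one leg of length \(\mu\) and two longer
legs. This contradicts maximality.

\textbf{Step 3: If \(\eta_0\) has type \((1,0)\), it is not in the image of
\(\Phi\).}
Let \(V\) be the leg with \(v_0>x_0\), and suppose that \(\eta_0\) is in
the image. By Construction~\ref{con:matching}, \(T_{-1}\) is then a tripod,
and at least two of \(u_{-1},v_{-1},w_{-1}\) exceed \(x_{-1}\). After
exchanging \(U\) and \(W\) if necessary, we have \(u_{-1}>x_{-1}\), and so
\(v_{-1}<w_0\) by (R1). Since \(V\) is extended at \(0\), (R3) gives
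\(v_1>u_0\geq\mu\), contrary to \eqref{eq:maximal}.

\smallskip
By Steps~1 and~2, \(\eta_0\) has type \((1,0)\), \((0,1)\), or \((0,0)\).
In the first case it lies outside the image of \(\Phi\) by Step~3. In the
second it lies outside the image of \(\Psi\) by duality. In the third it
lies outside one of the two images by Lemma~\ref{lem:disjoint}. In each
case Theorem~\ref{thm:lower-bound} gives \(\sigma(A)>0\).
\end{proof}

\begin{theorem}\label{thm:equality}
The following conditions are equivalent.
\begin{enumerate}
\item \(\sigma(A)=0\).
\item Every mesh has at most two middle terms that are not
projective-injective.
\item Every mesh has at most two nonprojective middle terms and at most two
noninjective middle terms.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:strict} gives (1)\(\Rightarrow\)(2), and
(2)\(\Rightarrow\)(3) is clear.

(3)\(\Rightarrow\)(1): A mesh with at least three middle terms has a
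projective middle term and an injective middle term. So it has \(m\geq1\)
and \(e\geq1\) by Lemma~\ref{lem:basic}(2). Lemma~\ref{lem:types} now shows
that \(m+e=2\) for every mesh, and Proposition~\ref{prop:count} gives
\(\sigma(A)=0\).
\end{proof}

\subsection{Proof of the main theorem}
It remains to recognize the algebras in Theorem~\ref{thm:equality}.

\begin{definition}\label{def:special-biserial}
An algebra is \emph{special biserial} if it is Morita equivalent to
\(kQ/I\) for a finite quiver \(Q\) and an admissible ideal \(I\) with the
following properties. Each vertex is the source of at most two arrows and
the target of at most two arrows. Each arrow is the first arrow of at most
one path of length two outside \(I\), and the last arrow of at most one
such path.
\end{definition}

\begin{theorem}[{\cite[Corollary to Theorem~1, p.~173]{SW}; \cite[Theorem~4.7]{AR}}]\label{thm:biserial}
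A representation-finite algebra over an algebraically closed field is
special biserial if and only if every almost split sequence has at most two
nonprojective middle terms and at most two noninjective middle terms.
\end{theorem}
The condition is usually phrased as a bound on the nonprojective middle
terms over both \(A\) and \(A^\op\). Duality turns the bound over
\(A^\op\) into the bound on noninjective middle terms over \(A\).

\begin{theorem}\label{thm:main}
Every representation-finite algebra \(A\) over an algebraically closed
field satisfies \(\chi(\mod A)\geq|A|\). Equality holds if and only if
\(A\) is special biserial.
\end{theorem}
\begin{proof}
We have \(\chi(\mod A)-|A|=\sigma(A)\geq0\) by
Theorem~\ref{thm:lower-bound}. Equality is equivalent to condition~(3) of
Theorem~\ref{thm:equality}, which by Theorem~\ref{thm:biserial} holds
exactly when \(A\) is special biserial.
\end{proof}

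\end{document}
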